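# Regularity in the Minkowski problem for nonlinear capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the smoothness of the convex body that solves the Minkowski problem for the capacity associated with an equation of $p$-Laplace type in $\mathbb R^n$. Existence and uniqueness are known for $1<p<n$, but regularity was known only for $p\le 2$ or $n\le 3$. We remove both restrictions. If the prescribed measure has a positive $C^{j,\gamma}$ density, then the body is of class $C^{j+2,\gamma}$ and has positive curvature. We obtain strict convexity and $C^{1,\beta}$ regularity under a doubling condition that allows the density to vanish. The proof also applies when $p\ge n$, and to the Minkowski problem for $p$-harmonic measure.

**Contents**

1. Introduction
2. Notation and statement of results
3. Basic estimates for $\mathcal A$-harmonic functions
4. Preliminary reductions for the proof of Theorem B
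5. An estimate on nearly flat convex sets
6. Absence of corners
7. Strict convexity and Hölder continuity of the normal
8. Final proof of Theorems A and B
9. Appendix

## 1. Introduction

Let $\psi$ be a positive continuous function on $\mathbb S^{n-1}$ with $\int\xi\,\psi(\xi)\,d\xi=0$. Minkowski's theorem provides a convex body $E$, unique up to translation, whose Gauss curvature $K$ and Gauss map $\mathbf g$ satisfy
$$K\,\psi(\mathbf g)=1\quad\text{on }\partial E \tag{1.1}$$
in a weak sense. Smoothness of $E$ for smooth $\psi$ was established by Nirenberg [N], Pogorelov [P], and Cheng and Yau [CY]. Caffarelli [C1, C2, C3] obtained the sharp results for bounded, continuous and Hölder continuous $\psi$.

Equation (1.1) prescribes the first variation of volume. Prescribing the first variation of $p$-capacity leads instead to
$$K\,\psi(\mathbf g)=|\nabla u|^p\quad\text{on }\partial E, \tag{1.2}$$
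where $u$ is the capacitary function of $E$. For $p=2$, Jerison [J2] proved existence and regularity, and uniqueness follows from work of Caffarelli, Jerison and Lieb [CJL]. Jerison had earlier treated harmonic measure inside a convex body [J1].

For $1<p<2$, existence and regularity in (1.2) are due to Colesanti, Nyström, Salani, Xiao, Yang and Zhang [CNSXYZ]. Akman, Gong, Hineman, Lewis and Vogel [AGHLV] proved existence and uniqueness for all $1<p<n$ and for anisotropic equations. Uniqueness there rests on a Brunn–Minkowski inequality, which Akman [A] has since extended to arbitrary compact sets in the case of the $p$-Laplacian. The range $p\ge n$ is treated in [ALSV]. Akman, Lewis and Vogel [ALV] obtained regularity for $p>2$ in dimensions two and three. To our knowledge, regularity has remained open whenever $p>2$ and $n\ge4$.

The difficulty is that the right side of (1.2) depends on the whole body and is unbounded near its edges. The earlier proofs establish a weighted doubling inequality for $|\nabla u|^p$ on every section of the boundary, and then adapt Caffarelli's theory (see also [GH]).

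The following heuristic, which is not used later, explains the range of that method. Suppose that an edge ends at a vertex, and that $1-u$ vanishes to order $\lambda_1$ along the edge and to order $\lambda_0$ at the vertex. On a thin section along the edge, $|\nabla u|^p$ grows like $s^{-p(\lambda_1-\lambda_0)}$, where $s$ is the distance to the vertex. The weighted inequality needs $p(\lambda_1-\lambda_0)<2$. Since $\lambda_1$ can be close to $1$ and $\lambda_0$ close to $\max\{0,1-(n-1)/p\}$, this is guaranteed only when $p\le2$ or $n\le3$.

In this article we prove regularity for all $p$ and $n$. We begin at a face of $E$ along which the normal cone is constant and as large as possible. No sharper vertex lies near such a face, and we show that the equation forces its normal cone to be a ray.

## 2. Notation and statement of results

Let $n\ge2$ and $d=n-1$. We write points of $\mathbb R^n$ as $X=(x,x_n)$ with $x\in\mathbb R^d$. The open ball in $\mathbb R^l$ with center $z$ and radius $r$ is $B^l(z,r)$. We omit $z$ when $z=0$, and we omit $l$ when it is clear. The symbol $|A|$ denotes Lebesgue measure in the relevant dimension, or surface measure if $A\subset\mathbb S^{n-1}$. The subdifferential of a convex function $\phi$ is $\partial\phi$. A *convex body* is a compact convex set with nonempty interior. Its Gauss map $\mathbf g$ is defined $\mathcal H^{n-1}$-almost everywhere on its boundary.

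**Definition 2.1.** Let $1<p<\infty$. A function $f:\mathbb R^n\setminus\{0\}\to(0,\infty)$ is *admissible* if $f(t\eta)=t^pf(\eta)$ for $t>0$, and $f$ is $C^2$ with positive definite, locally Lipschitz Hessian. We put $\mathcal A=\nabla f$. A continuous weak solution of $\nabla\cdot\mathcal A(\nabla v)=0$ is called *$\mathcal A$-harmonic*.

This is the class used for the Minkowski problem in [AGHLV]. The equation is invariant under translations, dilations, and multiplication of $v$ by positive constants. A rotation replaces $f$ by another admissible function.

Let $1<p<n$. The *capacitary function* $u$ of a convex body $E$ is $\mathcal A$-harmonic off $E$, equals $1$ on $E$, and tends to $0$ at infinity. Its gradient has nontangential limits almost everywhere on $\partial E$, and we set
$$\mu_E(\omega)=\int_{\mathbf g^{-1}(\omega)}f(\nabla u)\,d\mathcal H^{n-1},\qquad \omega\subset\mathbb S^{n-1}\text{ Borel}.$$
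Let $\mu$ be a finite positive measure on $\mathbb S^{n-1}$ with barycenter $0$ that is not supported on a great subsphere. By [AGHLV, Theorem B], if $p\ne n-1$ then $\mu=\mu_E$ for a convex body $E$, unique up to translation. If $p=n-1$, the same holds with $\mu=b\mu_E$ for some $b>0$ and with $E$ of capacity one. We call $E$ the *solution* for $\mu$.

**Definition 2.2.** A measure $d\mu=\psi\,d\xi$ with $0\le\psi\in L^1(\mathbb S^{n-1})$ is *doubling on convex sets* if it is positive on nonempty open sets and there is $\Lambda\ge1$ such that
$$\Lambda^{-1}\Big(\frac{|P|}{|P'|}\Big)^{\Lambda}\le\frac{\mu(P)}{\mu(P')}\le\Lambda\Big(\frac{|P|}{|P'|}\Big)^{1/\Lambda} \tag{2.1}$$
for all nonempty open spherically convex sets $P\subset P'$.

Conditions of this kind appear in [C3, JS]. Clearly (2.1) holds if $\psi$ and $1/\psi$ are bounded. It also holds if $\psi$ is comparable to $|\Pi|^a$, where $a>0$ and $\Pi\not\equiv0$ is a homogeneous polynomial. This follows by applying the Remez inequality of [BG] to the convex sets $\{s\xi:0<s<1,\ \xi\in P\}$.

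Our main result is the following.

**Theorem A.** *Let $n\ge2$, $1<p<n$, and let $f$ be admissible. Let $d\mu=\psi\,d\xi$ have barycenter $0$ and be doubling on convex sets. Let $E$ be the solution for $\mu$, and let $\omega\subset\mathbb S^{n-1}$ be open.*

*(a) The body $E$ is strictly convex, and $\partial E$ is of class $C^{1,\beta}$ for some $\beta>0$. The gradient of $u$ is Hölder continuous up to $\partial E$ and does not vanish there.*

*(b) If $\psi$ and $1/\psi$ are bounded on $\omega$, then $\mathbf g^{-1}(\omega)$ is locally a $W^{2,s}$ graph for some $s>1$. If $\psi$ is also continuous on $\omega$, this holds for every $s<\infty$.*

*(c) Let $j\ge0$ and $0<\gamma<1$, and assume that $f$ is smooth if $j\ge1$. If $\psi$ is positive and $C^{j,\gamma}$ on $\omega$, then $\mathbf g^{-1}(\omega)$ is of class $C^{j+2,\gamma}$ and has positive Gauss curvature.*

*In particular, if $f$ is smooth and $p\ne n-1$, then $E\mapsto\mu_E$ is a bijection from $C^{j+2,\gamma}$ convex bodies of positive curvature, modulo translations, onto positive $C^{j,\gamma}$ densities with barycenter $0$.*

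For densities that vanish somewhere, part (a) appears to be new even when $p=2$. We derive Theorem A from a statement in which $p$ is unrestricted and the function may live on either side of $\partial E$.

**Theorem B.** *Let $n\ge2$, $1<p<\infty$, $0<q\le p$, and let $f$ be admissible. Let $E$ be a convex body, let $\Omega$ be its interior or its complement, and let $\mathcal N$ be an open neighborhood of $\partial E$. Suppose that $v>0$ is $\mathcal A$-harmonic in $\Omega\cap\mathcal N$ and vanishes continuously on $\partial E$. Suppose also that*
$$\mu(\omega)=\int_{\mathbf g^{-1}(\omega)}|\nabla v|^q\,d\mathcal H^{n-1} \tag{2.2}$$
*has a density $\psi$ and is doubling on convex sets. Then (a), (b) and (c) of Theorem A hold with $v$ in place of $u$.*

**Remark 2.3.** With $q=p\ge n$, Theorem B gives regularity for the problem in [ALSV]. With $q=p-1$ and $\Omega$ the interior of $E$, it gives regularity for the problem for $p$-harmonic measure in [AM]. We do not treat operators $\mathcal A$ that are not gradients, and the constants in our estimates are allowed to depend on $E$.

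We now outline the proof. Sections 3 and 4 collect boundary estimates and rewrite (2.2) as a Monge–Ampère equation. In Section 5 we show that $v^q$, evaluated at a small height above a nearly flat convex set, satisfies an $A_2$ inequality, provided that $v$ grows at nearly the same rate above every point of the set. The comparison by dilations used there goes back to Jerison [J1, J2].

Section 6 contains the main new argument. We surround a face with maximal normal cone by two tubes, one thin and one thick. If the cone is not a ray, convexity shows that the thick tube has no more measure than the thin one, up to a constant. Section 5 and a reverse Hölder inequality show that it has much more. Hence $\partial E$ is $C^1$. After this, Section 5 applies to all small sections of $\partial E$, and in Sections 7 and 8 we finish by Caffarelli's methods.

## 3. Basic estimates for $\mathcal A$-harmonic functions

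Fix $L\ge1$ and a sign $\sigma\in\{-1,1\}$. In this section $c\ge1$ depends only on $n,p,f,L$ and any indicated parameters. We write $A\approx B$ if $c^{-1}B\le A\le cB$. For an $L$-Lipschitz function $\phi$ on $\mathbb R^d$, put
$$\Omega_\phi=\{(x,\phi(x)+\sigma s):x\in\mathbb R^d,\ s>0\},\qquad w[x,s]=w(x,\phi(x)+\sigma s),$$
$$T_\phi(a,r)=\{(x,\phi(x)+\sigma s):|x-a|<r,\ 0<s<r\}.$$
Let $\mathcal K(\phi)$ be the set of positive $\mathcal A$-harmonic functions in $\Omega_\phi$ that vanish continuously on the graph of $\phi$. The bracket notation always refers to the graph on which the function vanishes.

We use the comparison principle, the solvability of the Dirichlet problem, and Harnack's inequality as in [HKM]. In particular, for $w\in\mathcal K(\phi)$ and $k\ge1$,
$$w[x,s]\le c(k)\,w[x',s']\quad\text{if }|x-x'|\le ks\text{ and }k^{-1}\le s'/s\le k. \tag{3.1}$$

**Lemma 3.1.** *There are $k_0\ge2$, $\tau\in(0,1)$ and $p_1>p$, depending only on $n,p,f,L$, with the following property. Let $w,w'$ be positive and $\mathcal A$-harmonic in $T_\phi(a,k_0r)$, and let them vanish continuously on the graph of $\phi$. Then for $|x-a|\le r$ and $0<s\le r$,*

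*(i) $w[x,s]\le c\,(s/r)^\tau w[a,r]$;*

*(ii) $w[x,s]/w'[x,s]\approx w[a,r]/w'[a,r]$.*

*Moreover, $\nabla w$ has a nontangential limit, normal to the graph, at $(x,\phi(x))$ for almost every $x\in B(a,r)$. These limits satisfy*

*(iii)* $\displaystyle\Big(r^{-d}\!\int_{B(a,r)}|\nabla w|^{p_1}dx\Big)^{1/p_1}\le c\,\frac{w[a,r]}{r}\le c^2\Big(r^{-d}\!\int_{B(a,r)}|\nabla w|^{p-1}dx\Big)^{1/(p-1)}.$

*Proof.* For $p<n$ this is contained in [AGHLV, §§9–10]. Part (i) is the boundary Hölder estimate of §9, and (ii) is the boundary Harnack inequality of §10. Section 10 also proves the gradient nondegeneracy under which §9 gives the nontangential limits, the reverse Hölder inequality, and the estimate of the Riesz measure. Together these yield (iii), as at the beginning of §11 there. For the $p$-Laplacian the results are due to Lewis and Nyström [LN1, LN2]. The case $p\ge n$ is reduced to $p<n$ in the Appendix. ∎

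Suppose that $\phi_i\to\phi$ locally uniformly, $w_i\in\mathcal K(\phi_i)$, and $w_i[0,1]=1$. By (3.1) and Lemma 3.1(i), a subsequence of the $w_i$ converges locally uniformly to a member of $\mathcal K(\phi)$. The same argument, applied to solutions in the boxes $T_\phi(0,i)$, shows that $\mathcal K(\phi)$ is not empty.

**Lemma 3.2.** *Let $\phi_1,\phi_2$ be $L$-Lipschitz, with $\phi_1(a)=\phi_2(a)$ and $\Omega_{\phi_1}\subset\Omega_{\phi_2}$. If $w_i\in\mathcal K(\phi_i)$ and $r>0$, then*
$$\frac{w_1(X)}{w_1[a,r]}\le c\,\frac{w_2(X)}{w_2[a,r]}\quad\text{for }X\in\overline{T_{\phi_1}(a,r)}. \tag{3.2}$$

*Proof.* Let $T=T_{\phi_1}(a,k_0r)$, and let $m_0$ be the minimum of $w_2$ on the face $s=k_0r$ of $T$. Then $m_0\approx w_2[a,r]$ by (3.1). Let $h$ be $\mathcal A$-harmonic in $T$ with boundary values $\frac{s}{k_0r}\min(w_2,m_0)$. Then $0<h<m_0$ and $h\le w_2$ in $T$.

The function $m_0-h$ solves the equation associated with $f(-\eta)$ and vanishes on the face $s=k_0r$. Lemma 3.1(i) on that face, followed by Harnack's inequality, gives $h[a,r]\approx m_0$. Now apply Lemma 3.1(ii) to $w_1$ and $h$, and use $h\le w_2$. ∎

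The next lemma says that graphs close to the same cone produce nearly the same rate of growth.

**Lemma 3.3.** *Let $\Gamma$ be $L$-Lipschitz and positively homogeneous of degree one, and let $\kappa>0$. There are $\lambda\in\mathbb R$ and $\epsilon_0>0$ with the following property. Let $\phi$ be $L$-Lipschitz, $w\in\mathcal K(\phi)$, and $0<t,\rho\le R$. If*
$$|\phi(a+x)-\phi(a)-\Gamma(x)|\le\epsilon_0|x|+t\quad\text{for }|x|\le\rho, \tag{3.3}$$
*then, with $c_1=c(\Gamma,\kappa,R/\rho)$,*
$$c_1^{-1}\Big(\frac{s_2}{s_1}\Big)^{\lambda-\kappa}\le\frac{w[a,s_2]}{w[a,s_1]}\le c_1\Big(\frac{s_2}{s_1}\Big)^{\lambda+\kappa}\quad\text{for }t\le s_1\le s_2\le R. \tag{3.4}$$

*Proof.* Let $c$ be the constant in Lemma 3.1(ii), and choose $k\ge2$ with $k^\kappa\ge2c$. Fix $w_0\in\mathcal K(\Gamma)$ and define $\lambda$ by $k^\lambda=w_0[0,k]/w_0[0,1]$. For every member of $\mathcal K(\Gamma)$, the corresponding quotient lies between $c^{-1}k^\lambda$ and $ck^\lambda$.

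By the compactness noted above, there is $\epsilon\in(0,1)$ such that
$$k^{\lambda-\kappa}\le \tilde w[0,k]/\tilde w[0,1]\le k^{\lambda+\kappa} \tag{3.5}$$
whenever $\tilde w\in\mathcal K(\tilde\phi)$, $\tilde\phi$ is $L$-Lipschitz, and $|\tilde\phi-\Gamma|\le\epsilon$ on $B(1/\epsilon)$.

Put $\epsilon_0=\epsilon^2/2$. By (3.3), the function $\tilde\phi(x)=(\phi(a+sx)-\phi(a))/s$ has this property when $2t/\epsilon\le s\le\epsilon\rho$. Thus (3.5) bounds $w[a,ks]/w[a,s]$ for these $s$. Iterate this bound, and use (3.1) on the remaining ranges of $s$, whose endpoints have bounded ratio. ∎

## 4. Preliminary reductions for the proof of Theorem B

We first record some facts about a bounded open convex set $Q\subset\mathbb R^l$ with centroid $z_Q$. Put
$$\theta\cdot Q=z_Q+\theta(Q-z_Q),\qquad \delta_Q(y)=1-\inf\{\theta>0:y\in\theta\cdot Q\}.$$
For a bounded set $A$, let $A^\circ=\{\zeta:\sup_{x\in A}\langle\zeta,x\rangle<1\}$. The classical inclusion $z_Q-Q\subset l(Q-z_Q)$ (see [Sc]) gives
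$$Q-Q\subset(l+1)(Q-z_Q). \tag{4.1}$$
For $y\in Q$ we have
$$(Q-y)^\circ\supset\frac{(Q-z_Q)^\circ}{l+1},\qquad |(Q-y)^\circ|\ge\frac{|(Q-z_Q)^\circ|}{c(l)\,\delta_Q(y)}. \tag{4.2}$$
The first statement follows from (4.1). For the second, use John's lemma to assume that $B(z_Q,1)\subset Q\subset B(z_Q,c)$. Then $y$ is within $c\,\delta_Q(y)$ of $\partial Q$. So $(Q-y)^\circ$ contains both $B(1/2c)$ and a point of norm $1/(2c\,\delta_Q(y))$.

We also use two inclusions from Aleksandrov's theory of the Monge–Ampère equation. If $\phi$ is convex, equals an affine function $\ell$ on $\partial Q$, and satisfies $\phi(y)\le\ell(y)-t$ at some $y\in Q$, then
$$\nabla\ell+t\,(Q-y)^\circ\subset\partial\phi(Q). \tag{4.3}$$
If $z\in\frac12\cdot Q$, then $z+\frac12(Q-z_Q)\subset Q$, and so
$$\langle\zeta,z'-z\rangle\le t\ \text{ for all }z'\in Q\quad\Longrightarrow\quad\zeta\in3t\,(Q-z_Q)^\circ. \tag{4.4}$$
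Finally, Fubini's theorem gives, for a measure $\nu'$ on $\mathbb R^l$ and an open set $A$,
$$\nu'(A)\le\frac1{|B(r)|}\int_{A+B(r)}\nu'(B(z,r))\,dz,\qquad \frac1{|B(r)|}\int_A\nu'(B(z,r))\,dz\le\nu'(A+B(r)). \tag{4.5}$$

From now on $E,\Omega,v,q,\mu$ are as in Theorem B. We take $\sigma=1$ if $\Omega$ is the interior of $E$, and $\sigma=-1$ otherwise. For a unit vector $\xi_0$, let $F(\xi_0)$ be the face of $E$ with outer normal $\xi_0$.

**Lemma 4.1.** *Suppose that every outer normal at every point of $F(\xi_0)$ makes an acute angle with $\xi_0$. Choose coordinates with $\xi_0=-e_n$ and $0\in F(\xi_0)$. Then there are $t_0>0$, $L\ge1$, and a convex $L$-Lipschitz function $\phi\ge0$ on $\mathbb R^d$ such that*
$$E\cap\{x_n<t_0\}=\{(x,x_n):\phi(x)\le x_n<t_0\}. \tag{4.6}$$

*Proof.* By compactness, there is $t_0>0$ such that the outer unit normals at boundary points with $x_n\le t_0$ have last coordinate at most a fixed negative number. The supporting hyperplanes at these points are graphs of affine functions with bounded slopes. Let $\phi$ be their supremum, so that $E$ lies in the epigraph of $\phi$.

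If $X\notin E$ and $x_n<t_0$, join $X$ to an interior point of $E$ below height $t_0$. A supporting hyperplane at the crossing point shows that $x_n<\phi(x)$. ∎

We call this situation a *chart*. In a chart we put
$$F=\{\phi=0\},\qquad U=\{\phi<t_0/2\},\qquad R=\operatorname{diam}U,$$
and we fix $w\in\mathcal K(\phi)$. Constants may now depend on $E,v,w,q,\Lambda$ and the chart.

For $A\subset U$, let $\nu(A)$ be the integral of $|\nabla v|^q\,d\mathcal H^{n-1}$ over the part of the graph above $A$. Let $\tilde\mu$ be the pullback of $\mu$ to $\mathbb R^d$ under $\zeta\mapsto(\zeta,-1)/\sqrt{1+|\zeta|^2}$. This map carries convex sets to spherically convex sets and is bi-Lipschitz on bounded sets. Hence, for nonempty open convex sets $P\subset P'$ in a fixed bounded set,
$$c^{-1}\big(|P|/|P'|\big)^\Lambda\le\tilde\mu(P)/\tilde\mu(P')\le c\,\big(|P|/|P'|\big)^{1/\Lambda}. \tag{4.7}$$

**Lemma 4.2.** *For every open or compact $A\subset U$,*
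$$\nu(A)=\tilde\mu(\partial\phi(A)). \tag{4.8}$$
*Put $\vartheta=1-p/p_1$. There is $r_0>0$ such that, if $0<r\le r_0$, $B(x,r)\subset U$, and $A\subset B(x,r)$ is Borel, then*
$$\nu(B(x,r))\approx r^{d-q}\,w[x,r]^q, \tag{4.9}$$
$$\nu(A)\le c\,\big(|A|/r^d\big)^\vartheta\,\nu(B(x,r)). \tag{4.10}$$

*Proof.* Let $\Sigma$ be the set of unit vectors that are outer normals at more than one point of $\partial E$. The support function of $E$ is differentiable almost everywhere, so $|\Sigma|=0$ and $\mu(\Sigma)=0$. By (2.2), $\nu$-almost every point has a unique normal, and that normal occurs at no other point. This gives (4.8).

Choose $r_0$ so that $T_\phi(x,k_0r_0)\subset\Omega\cap\mathcal N$ for $x\in\overline U$. Lemma 3.1(ii) gives $v[x,r]\approx w[x,r]$ for $r\le r_0$. By Lemma 3.1(iii) and interpolation, the $L^q$ and $L^{p_1}$ means of $|\nabla v|$ over $B(x,r)$ are both comparable to $v[x,r]/r$. This proves (4.9), and (4.10) follows from Hölder's inequality. ∎

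## 5. An estimate on nearly flat convex sets

Throughout the rest of the paper, $\kappa=1/(4p)$. In the next lemma it is essential that the same $\lambda$ works at all points of $\overline Q$.

**Lemma 5.1.** *Let $Q\subset U$ be a relatively open convex subset of an affine subspace of dimension $l\ge1$, and let $0<t\le R$. Suppose that $\ell-t\le\phi\le\ell$ on $Q$ for an affine function $\ell$. Suppose also that (3.4) holds at every $a\in\overline Q$ with the same $\lambda$ and $c_1$. Then for every Borel set $A\subset Q$ of positive $l$-dimensional measure,*
$$\int_Qw[x,t]^q\,dx\le c\,\Big(\frac{|Q|}{|A|}\Big)^2\int_Aw[x,t]^q\,dx. \tag{5.1}$$
*The constant $c$ depends only on $n,p,f,L,c_1$.*

*Proof.* Let $a,b\in\overline Q$, $0<\theta\le1$, and $x=(1-\theta)a+\theta b$. We claim that
$$\big(w[x,t]/w[b,t]\big)^{-\sigma}\le c\,\theta^{-2\kappa}. \tag{5.2}$$
Replacing a value $\theta<t/R$ by $t/R$ moves $x$ by at most $t$. By (3.1), we may therefore assume that $\theta\ge t/R$.

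Dilate by the factor $\theta$ about $X_a=(a,\phi(a))$. That is, put
$$\phi_\theta(y)=(1-\theta)\phi(a)+\theta\,\phi\Big(a+\frac{y-a}\theta\Big),\qquad w_\theta(X)=w\Big(X_a+\frac{X-X_a}{\theta}\Big).$$
Then $\phi_\theta$ is $L$-Lipschitz, $\phi_\theta(a)=\phi(a)$, and $w_\theta\in\mathcal K(\phi_\theta)$. Convexity gives $\phi_\theta\ge\phi$. Thus $\Omega_\phi\subset\Omega_{\phi_\theta}$ if $\sigma=-1$, and the opposite inclusion holds if $\sigma=1$. Also
$$0\le\phi_\theta(x)-\phi(x)\le\ell(x)-\phi(x)\le t.$$
So at $X=(x,\phi(x)+2\sigma t)$ we have $w_\theta(X)=w[b,s]$ for some $s\in[t/\theta,3t/\theta]$.

Apply Lemma 3.2 at $X$ with $r=2\theta R$, noting that $w_\theta[a,2\theta R]=w[a,2R]$. Using (3.1), we obtain
$$\Big(\frac{w[x,t]}{w[b,t]}\Big)^{-\sigma}\le c\,\Big(\frac{w[a,\theta R]}{w[a,R]}\cdot\frac{w[b,t/\theta]}{w[b,t]}\Big)^{-\sigma}.$$
All four heights on the right lie in $[t,R]$. By (3.4), the product in parentheses lies between $c_1^{-2}\theta^{2\kappa}$ and $c_1^2\theta^{-2\kappa}$, since the powers of $\theta^\lambda$ cancel. This proves (5.2).

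Every $x\in Q$ can be written as $(1-\delta_Q(x))a+\delta_Q(x)z_Q$ with $a\in\overline Q$. Also $z_Q=\frac l{l+1}a'+\frac1{l+1}x$, where $a'=z_Q-(x-z_Q)/l\in\overline Q$. Applying (5.2) to both representations gives, for either sign $\sigma$,
$$c^{-1}\delta_Q(x)^{2\kappa}\le w[x,t]/w[z_Q,t]\le c\,\delta_Q(x)^{-2\kappa}.$$
Since $2\kappa q\le\frac12$ and $\int_Q\delta_Q^{-1/2}\,dx\le2l|Q|$, it follows that
$$\int_Qw[x,t]^q\,dx\int_Qw[x,t]^{-q}\,dx\le c\,|Q|^2.$$
Combining this with $|A|^2\le\int_Aw[x,t]^q\,dx\int_Qw[x,t]^{-q}\,dx$ gives (5.1). ∎

## 6. Absence of corners

**Proposition 6.1.** *The body $E$ has exactly one supporting hyperplane at each boundary point.*

*Proof.* **Step 1: choice of a face.** Let $C(X)$ be the normal cone of $E$ at $X\in\partial E$. Choose $X_0$ so that $\dim C(X_0)=m+1$ is maximal, and suppose that $m\ge1$.

The cone $C(X_0)$ contains no line, because $E$ has interior points. Hence the point of $\operatorname{conv}(C(X_0)\cap\mathbb S^{n-1})$ nearest to the origin is nonzero, and it makes an acute angle with all nonzero vectors of $C(X_0)$. After a small perturbation we obtain a unit vector $\xi_0$ in the relative interior of $C(X_0)$ with the same property.

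We claim that $C(X)=C(X_0)$ for every $X\in F(\xi_0)$. The linear function $\xi\mapsto\langle X-X_0,\xi\rangle$ is nonpositive on $C(X_0)$ and vanishes at the relative interior point $\xi_0$. So it vanishes on the span of $C(X_0)$, and $C(X_0)\subset C(X)$. By maximality the two cones have the same span. Every $\xi\in C(X)$ therefore satisfies $\langle X-X_0,\xi\rangle=0$, and so belongs to $C(X_0)$. This proves the claim.

Lemma 4.1 now gives a chart in which $\partial\phi(x)$ is the same compact convex set $N$ for all $x\in F$. This set has dimension $m$ and contains $0$ in its relative interior. If $m=d$, then (4.8) gives $0=\nu(\{0\})=\tilde\mu(N)>0$, which is impossible. So $l=d-m\ge1$.

Write $x=(y,z)\in\mathbb R^m\times\mathbb R^l$, with $N\subset\mathbb R^m\times\{0\}$. The support function $\Gamma$ of $N$ depends only on $y$, and for some $c_0>0$,
$$\phi(y,z)\ge\Gamma(y)\ge c_0|y|. \tag{6.1}$$
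By upper semicontinuity of $\partial\phi$, for every $\epsilon>0$ there is $\rho(\epsilon)\in(0,R]$ such that $\partial\phi(x)\subset N+B(\epsilon)$ whenever $\operatorname{dist}(x,F)\le2\rho(\epsilon)$. Consequently,
$$\phi(a+x)\le\phi(a)+\Gamma(x)+\epsilon|x|\quad\text{if }\operatorname{dist}(a,F)\le\rho(\epsilon)\text{ and }|x|\le\rho(\epsilon). \tag{6.2}$$

Put $Q_t=\{z\in\mathbb R^l:\phi(0,z)<t\}$, and let $z_t$ be its centroid. The sets $\{0\}\times\overline{Q_t}$ shrink to $F$ as $t\to0$.

Let $\epsilon_0$ be given by Lemma 3.3 for $\Gamma$ and $\kappa$. For small $t$, (6.1) and (6.2) show that (3.3) holds at every $a\in\{0\}\times\overline{Q_{2t}}$, with $\rho=\rho(\epsilon_0)$ and with $2t$ in place of $t$. Thus Lemma 5.1 applies to $\{0\}\times Q_{2t}$. We have $|Q_{2t}|\le2^l|Q_t|$ by convexity. Writing $W(z)=w[(0,z),t]^q$ and using (3.1), we get
$$\int_{Q_{2t}}W\,dz\le c\int_{\frac14\cdot Q_t}W\,dz. \tag{6.3}$$

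Let $M\ge1$ be large, and consider the two tubes
$$\mathcal T=B^m(t)\times Q_t,\qquad \mathcal T'=B^m(Mt)\times\tfrac12\cdot Q_t.$$
We take $t$ small depending on $M$. All constants $c$ below, like the one in (6.3), are independent of $M$ and $t$.

Put $\epsilon=1/(6nM)$. By (6.2), $Q_t\supset B(t/\epsilon)$ for small $t$. Hence (4.1) gives
$$Q_t-z_t\supset B(12Mt),\qquad \tfrac14\cdot Q_t+B(3Mt)\subset\tfrac12\cdot Q_t. \tag{6.4}$$

**Step 2: the normal images of the tubes.** We show that
$$\nu(\mathcal T')\le c\,\nu(\mathcal T),\qquad \nu(\mathcal T)>0. \tag{6.5}$$
Let $P=B^m(1)\times t\,(Q_t-z_t)^\circ$. By (6.4), $P\subset B(2)$.

Put $c_2=1+L/c_0$ and $S=\{\phi<t/c_2\}$. By (6.1) and the Lipschitz bound, $S\subset\mathcal T$. Now (4.3) and (4.2) give
$$\partial\phi(\mathcal T)\supset\frac t{c_2}\,\mathcal T^\circ\supset\frac1{2c_2}\big(B^m(1)\times t\,Q_t^\circ\big)\supset c^{-1}P.$$

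Next let $(y,z)\in\mathcal T'$ and $(\eta,\zeta)\in\partial\phi(y,z)$. For every $z'\in Q_t$, (6.2) and (6.1) give
$$\langle\zeta,z'-z\rangle\le\phi(y,z')-\phi(y,z)\le\big(t+\Gamma(y)+\epsilon|y|\big)-\Gamma(y)\le2t.$$
Thus $\zeta\in6t\,(Q_t-z_t)^\circ$ by (4.4). Since $|\eta|\le L$, we have $\partial\phi(\mathcal T')\subset cP$. Now (6.5) follows from (4.8) and (4.7).

**Step 3: the measures of the tubes.** By (4.9) and (3.1),
$$\nu\big(B^m(t)\times B^l(z,t/L)\big)\approx t^{d-q}\,W(z)\quad\text{for }z\in Q_{2t}.$$
Apply (4.5) to the measure $A\mapsto\nu(B^m(t)\times A)$ with radius $t/L$, and note that $Q_t+B(t/L)\subset Q_{2t}$. Put $r=Mt$ and $A=\frac14\cdot Q_t+B(r)$. With (6.3), we obtain
$$\nu(\mathcal T)\le c\,t^{m-q}\int_{Q_{2t}}W\,dz\le c\,t^{m-q}\int_{\frac14\cdot Q_t}W\,dz\le c\,\nu\big(B^m(t)\times A\big). \tag{6.6}$$

Here we use $m\ge1$. The set $B^m(t)\times B^l(z,r)$ occupies a fraction at most $c/M$ of the ball $B^d((0,z),2r)$. So (4.10), (4.9) and (3.1) give, for $z\in A+B(r)$,
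$$\nu\big(B^m(t)\times B^l(z,r)\big)\le cM^{-\vartheta}\,\nu\big(B^m(r)\times B^l(z,r)\big).$$
Integrate over $z\in A+B(r)$, and use both inequalities in (4.5) and then (6.4). This gives
$$\nu\big(B^m(t)\times A\big)\le cM^{-\vartheta}\,\nu\big(B^m(r)\times(A+B(2r))\big)\le cM^{-\vartheta}\,\nu(\mathcal T'). \tag{6.7}$$

Combining (6.5), (6.6) and (6.7), we find that $1\le cM^{-\vartheta}$. This is false for large $M$. Hence $m=0$. ∎

## 7. Strict convexity and Hölder continuity of the normal

By Proposition 6.1, $\partial E$ is $C^1$, and every unit vector $\xi_0$ gives a chart. In such a chart $\phi\in C^1(U)$ and $\nabla\phi=0$ on $F$. For $x\in U$, put
$$D(x,y)=\phi(y)-\phi(x)-\langle\nabla\phi(x),y-x\rangle,\qquad S_t(x)=\{y:D(x,y)<t\}.$$
The proof of the next lemma follows Caffarelli [C3], with Lemma 5.1 supplying the doubling property.

**Lemma 7.1.** *There are a neighborhood $G'$ of $F$ and numbers $t_1,\eta>0$ such that, if $x\in G'$ and $D(x,x+e)<t_1/2$, then*
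$$D(x,x+(1+\eta)e)\le2D(x,x+e),\qquad D(x,x-\eta e)\le2D(x,x+e). \tag{7.1}$$

*Proof.* Let $\epsilon_0$ be given by Lemma 3.3 for $\Gamma=0$. Choose $\rho>0$ so that $F+B(3\rho)\subset U$ and $|\nabla\phi|\le\epsilon_0$ on this set. Then (3.3) holds for every $t>0$ at all points of the closure of $G=F+B(\rho)$.

Since $\phi$ has a positive minimum on $\partial G$, there are $G'$ and a small $t_1>0$ such that $S_{2t_1}(x)\subset G$ for all $x\in G'$.

Fix $x\in G'$ and $0<t\le t_1$, and write $S=S_t(x)$ and $r=t/(4nL)$. The function $D(x,\cdot)$ is $2L$-Lipschitz. With (4.1), this gives
$$S+B(r)\subset S_{2t}(x),\qquad S-z_S\supset B(4r),\qquad \tfrac14\cdot S+B(r)\subset\tfrac12\cdot S.$$
Also $|S_{2t}(x)|\le2^d|S|$. Using (4.5), (4.9), (3.1), and Lemma 5.1 with $Q=S_{2t}(x)$, we obtain
$$\nu(S)\le c\,t^{-q}\int_{S_{2t}(x)}w[z,t]^q\,dz\le c\,t^{-q}\int_{\frac14\cdot S}w[z,t]^q\,dz\le c\,\nu(\tfrac12\cdot S). \tag{7.2}$$

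Let $\zeta_0=\nabla\phi(x)$ and $P=t\,(S-z_S)^\circ$. For $y\in S_{t/2}(x)$, let $P_y=\frac t2(S-y)^\circ$. By (4.4), (4.3) and (4.2),
$$\partial\phi(\tfrac12\cdot S)\subset\zeta_0+3P,\qquad \partial\phi(S)\supset\zeta_0+P_y,\qquad P_y\supset\frac P{2n},\qquad |P_y|\ge\frac{|P|}{c\,\delta_S(y)}.$$
All these sets lie in a fixed ball. Hence (4.8) and (4.7) give
$$\nu(\tfrac12\cdot S)\le c\,\tilde\mu\Big(\zeta_0+\frac P{2n}\Big)\le c\,\delta_S(y)^{1/\Lambda}\,\tilde\mu(\zeta_0+P_y)\le c\,\delta_S(y)^{1/\Lambda}\,\nu(S).$$
Comparing with (7.2), we conclude that $\delta_S(y)\ge c^{-1}$.

Since $y+\delta_S(y)(S-z_S)\subset S$, it follows from (4.1) that $y+\eta(S-S)\subset S$ for a fixed $\eta>0$. If $2D(x,x+e)<t\le t_1$, we may take $y=x+e$ and $y=x$. This shows that $x+(1+\eta)e$ and $x-\eta e$ belong to $S_t(x)$. Letting $t$ decrease to $2D(x,x+e)$ gives (7.1). ∎

**Proposition 7.2.** *The body $E$ is strictly convex, and $\partial E$ is of class $C^{1,\beta}$ for some $\beta>0$.*

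*Proof.* If $e\in F$, then $D(0,e)=0$. By (7.1), $(1+\eta)^ie\in F$ for all $i\ge0$. Since $F$ is bounded, $e=0$. As $\xi_0$ was arbitrary, $E$ is strictly convex.

For the second assertion we use a one-dimensional argument in the spirit of [FM]. Let $x$ and $e$ be small, and put
$$\Delta=\langle\nabla\phi(x+e)-\nabla\phi(x),e\rangle.$$
Convexity gives $D(x,x+e)\le\Delta\le D(x+e,x-e)$. A bounded number of applications of (7.1) at the point $x+e$ gives
$$D(x+e,x-e)\le c\,D(x+e,x+2e).$$
Therefore
$$D(x,x+2e)=D(x,x+e)+\Delta+D(x+e,x+2e)\ge(2+c^{-1})\,D(x,x+e).$$
Iterating, we find that $D(x,x+e)\le c|e|^{1+\beta}$, where $2^{1+\beta}=2+c^{-1}$.

Finally, if $x,x'$ are small and $|e|=|x-x'|$, then
$$\langle\nabla\phi(x')-\nabla\phi(x),e\rangle\le D(x,x'+e)\le c|x-x'|^{1+\beta}.$$
So $\nabla\phi$ is Hölder continuous near $0$. Compactness of $\partial E$ completes the proof. ∎

## 8. Final proof of Theorems A and B

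*Proof of Theorem B.* By Proposition 7.2 and Lieberman's boundary regularity theorem [Li], $\nabla v$ is Hölder continuous up to $\partial E$. We check that it does not vanish there.

Choose coordinates at a boundary point so that, for some $k>0$ and all small $r$,
$$\Omega\supset V=\{X:x_n>k|x|^{1+\beta},\ |X|<r\}.$$
Put $b(X)=x_n+x_n^{1+\beta/2}-3k|X|^{1+\beta}$. If $r$ is small, then $|\nabla b-e_n|\le\frac12$ in $V$, and
$$\sum_{i,i'}f_{\eta_i\eta_{i'}}(\nabla b)\,b_{x_ix_{i'}}\ge c^{-1}x_n^{\beta/2-1}-c\,k|X|^{\beta-1}>0.$$
Also $b\le-k|X|^{1+\beta}$ on the part of $\partial V$ where $x_n=k|x|^{1+\beta}$. Hence the set where $|X|=r$ and $b\ge0$ in $\overline V$ is a compact subset of $\Omega$. The comparison principle gives $v\ge\epsilon b$ in $V$ for some $\epsilon>0$. Thus $\nabla v(0)\ne0$, and (a) is proved.

The Gauss map is now a homeomorphism. In a chart centered at a point of $\mathbf g^{-1}(\omega)$, (4.8) says that the strictly convex function $\phi$ is an Aleksandrov solution, near $0$, of
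$$\det D^2\phi=\frac{(1+|\nabla\phi|^2)^{(n+1)/2}\,|\nabla v(x,\phi(x))|^q}{\psi(\mathbf g(x,\phi(x)))}. \tag{8.1}$$
The numerator is positive and Hölder continuous.

We use the following interior results for strictly convex solutions whose right side is bounded between positive constants. Such solutions lie in $W^{2,s}_{\rm loc}$ for some $s>1$ [DFS]. They lie in $W^{2,s}_{\rm loc}$ for every $s<\infty$ if the right side is continuous, and in $C^{2,\gamma}_{\rm loc}$ if it is $C^{0,\gamma}$ [C2]. The first two statements give (b).

Under the hypothesis of (c), the right side of (8.1) is Hölder continuous, so $\phi\in C^{2,\gamma'}$ for some $\gamma'>0$. Near $\partial E$, the function $v$ solves the uniformly elliptic equation $\sum f_{\eta_i\eta_{i'}}(\nabla v)\,v_{x_ix_{i'}}=0$, whose coefficients are Hölder continuous. By the boundary Schauder theory [GT], $v$ is $C^2$ up to this part of the boundary. The right side of (8.1) is therefore $C^{0,\gamma}$, and $\phi\in C^{2,\gamma}$. Equation (8.1) also shows that $D^2\phi>0$.

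Now let $f$ be smooth, and suppose that $\phi\in C^{i+2,\gamma}$ with $0\le i<j$. Schauder theory gives $v\in C^{i+2,\gamma}$ up to the boundary. So the right side of (8.1) is $C^{i+1,\gamma}$. Differentiating (8.1) and using Schauder theory again, we get $\phi\in C^{i+3,\gamma}$. Induction proves (c). ∎

*Proof of Theorem A.* The function $v=1-u$ is positive off $E$, vanishes on $\partial E$, and solves the equation associated with the admissible function $f(-\eta)$. Almost everywhere on $\partial E$ we have $\nabla u=-|\nabla u|\,\mathbf g$, and hence
$$f(\nabla u)=f(-\mathbf g)\,|\nabla v|^p.$$
So the measure (2.2) with $q=p$ has density $\psi(\xi)/(b\,f(-\xi))$, where $b=1$ if $p\ne n-1$. This density satisfies (2.1) with a larger $\Lambda$, and it has the regularity assumed of $\psi$. Theorem B now gives (a), (b) and (c).

Conversely, let $f$ be smooth and let $E$ be of class $C^{j+2,\gamma}$ with positive curvature. The argument above shows that $\nabla u$ is nonzero and $C^{j+1,\gamma}$ on $\partial E$. Thus $\mu_E$ has the positive $C^{j,\gamma}$ density $(f(\nabla u)/K)\circ\mathbf g^{-1}$. Its barycenter is $0$, by the variational formula in [AGHLV, §12] and translation invariance of capacity. Together with (c) and the existence and uniqueness theorem of [AGHLV], this proves the last assertion. ∎

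## 9. Appendix

Here we reduce Lemma 3.1 for $p\ge n$ to the case $p<n$. Choose $n'$ with $n+n'>p$. It suffices to find an admissible function $\tilde f$ on $\mathbb R^n\times\mathbb R^{n'}$ with $\tilde f(\eta,0)=f(\eta)$. Indeed, an $\mathcal A$-harmonic function, extended to be constant in the new variables, is then $\nabla\tilde f$-harmonic. Lemma 3.1 in dimension $n+n'$ gives the required estimates.

Let $H$ be positive and homogeneous of degree $a>1$, with $D^2H>0$. Euler's identities and the Cauchy–Schwarz inequality give
$$\nabla H\otimes\nabla H\le\frac a{a-1}\,H\,D^2H.$$
It follows that $H^{a'/a}$ has positive definite Hessian for every $a'>1$. In particular,
$$H_0(\eta,\zeta)=f(\eta)^{2/p}+|\zeta|^2$$
is uniformly convex, and it has locally Lipschitz second derivatives where $\eta\ne0$.

Let $H_\epsilon$ be an average of $H_0$ over rotations within $\epsilon$ of the identity, taken with a smooth probability density. Then $H_\epsilon$ is homogeneous of degree two, uniformly convex, and smooth off the origin. Moreover, $H_\epsilon\to H_0$ in $C^2$ on compact subsets of $\{\eta\ne0\}$.

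Choose $0\le\chi\le1$, homogeneous of degree zero and smooth off the origin, with $\chi=1$ for $|\zeta|\le|\eta|$ and $\chi=0$ for $|\zeta|\ge2|\eta|$. For small $\epsilon$, the function $H=\chi H_0+(1-\chi)H_\epsilon$ has positive definite Hessian off the origin. We may take $\tilde f=H^{p/2}$.
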